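\documentclass[10pt,journal,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Int}{\mathbb{I}_{n,t}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Smin}{\check{S}}
\newcommand{\Smax}{\hat{S}}
\newcommand{\gmin}{\check{\gamma}}
\newcommand{\gmax}{\hat{\gamma}}

\begin{document}
\title{A Short Proof of the Scaling Law for Proactive Content Download}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this work, we give a short proof of the theorem of Tadrous, Eryilmaz and El Gamal on the cost saved by proactive downloads. For a network with $N$ users, of order $h(N)$ active users, and a convex delivery cost $C$, the theorem bounds the saving from both sides by multiples of terms $h(N)C'(\gamma N)$. Our proof rests on the tangent inequality for convex functions and one use of Chebyshev's inequality. It gives both bounds for every cost, with explicit constants.

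We also examine when the lower bound is positive. The original claim to this effect is false in its printed generality, even for a quadratic cost. We prove it for every cost under the margin condition on which the original argument relies. For a class of costs that includes the polynomials, we obtain a necessary and sufficient condition for the saving to be $\Theta(h(N)C'(N))$.
\end{abstract}

\section{Introduction}
\IEEEPARstart{D}{ata} networks are expensive to run at the peak hour and lightly used at other times. When demand is partly predictable, a service provider can send content early and so move load into a cheaper time slot. Some of that content will never be requested, which raises the question of how much is saved, and how the saving grows with the customer base.

Proactive service of predictable requests has been studied in \cite{TEG13}, where predictions are taken to be exact. In \cite{TEG15}, Tadrous, Eryilmaz and El Gamal have allowed uncertain demand and a convex delivery cost. Their main scaling result, \cite[Theorem 2]{TEG15}, bounds the optimal cost reduction as the number of users grows.\footnote{All statement and equation numbers from \cite{TEG15} refer to arXiv:1304.5745.} Its proof passes through five lemmas. It uses a mean value theorem for random variables, Fubini's theorem, Fatou's lemma, a decoupling of one user from the load, and Kolmogorov's strong law. Some steps are deferred to a technical report, which we have not consulted.

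Related bounds for content distribution networks appear in \cite{ISIT13}. Longer prediction windows have been treated in \cite{TE16}, and uncertain channels in \cite{MTEW18}. These works concern other models, and we know of no other proof of the theorem in \cite{TEG15}.

In this paper, we keep three ingredients of \cite{TEG15}: the policy that sends equal portions to all active users, the tangent-line estimate of its cost, and the ratio called $\psi$ there. The simplification is to \emph{measure the gain against the marginal cost of the preceding slot}. That cost is not multiplied by any request indicator, so nothing has to be decoupled and no limit has to pass through an expectation. The contributions are as follows.

$\bullet$ In Sections \ref{sec:model} and \ref{sec:problem}, we fix the model and record one summation identity, which yields both bounds at finite $N$.

$\bullet$ In Section \ref{sec:main}, we prove the two inequalities of \cite[Theorem 2]{TEG15} without using its Condition (14). We then show that the lower bound is positive under a margin condition.

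$\bullet$ In Section \ref{sec:examples}, we show that the accompanying claims of positivity and exact order, \cite[Lemma 6 and Corollary 2]{TEG15}, are false as printed. This is why we prove those two claims only in corrected form.

\section{System Model}
\label{sec:model}
The model is that of \cite{TEG15}. There are $N$ users and $M$ data items. Item $m$ has size $S(m)$, and $\Smin>0$ and $\Smax$ are the smallest and largest sizes. Demand statistics have period $T$, and slot indices are read modulo $T$.

\textbf{Users' demand:} The indicator $\Int(m)$ equals $1$ if user $n$ requests item $m$ in slot $t$. A user requests at most one item per slot, and two indicators of different users in the same slot are independent. As in \cite[Section IV-C]{TEG15}, there is an $\epsilon\in(0,1)$ such that each user makes a request in each slot with probability greater than $\epsilon$. Without proactive service, the load is
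\[
L_t:=\sum_{m,n}S(m)\Int(m)\le \Smax N .
\]

\textbf{Incurred cost:} A load $L$ costs $C(L)$, where $C:\mathbb{R}_+\to\mathbb{R}_+$ is smooth, strictly convex and increasing. Thus $C'$ is increasing, and positive on $(0,\infty)$.

\section{Problem Formulation}
\label{sec:problem}
During slot $t-1$, the provider sends user $n$ a deterministic portion $x_{n,t}(m)\in[0,S(m)]$ of item $m$. The load becomes
\[
Y_t:=L_t-\sum_{m,n}x_{n,t}(m)\Int(m)+\sum_{m,n}x_{n,t+1}(m)\ge0,
\]
and the optimal \emph{cost reduction} is
\[
\Delta C(N):=\max_{\mathbf{x}}\frac1T\sum_{t=0}^{T-1}\E\bigl[C(L_t)-C(Y_t)\bigr].
\]
A convex function lies above its tangents, so
\begin{equation}
\label{eq:tangent}
C'(Y_t)(L_t-Y_t)\le C(L_t)-C(Y_t)\le C'(L_t)(L_t-Y_t).
\end{equation}
For any bounded random weights $W_t$, shifting the slot index in the terms containing $x_{n,t+1}(m)$ gives
\begin{multline}
\label{eq:shift}
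\sum_t\E\bigl[W_t(L_t-Y_t)\bigr]\\
=\sum_{t,m,n}x_{n,t}(m)\,\E\bigl[\Int(m)W_t-W_{t-1}\bigr].
\end{multline}

\section{Proactive Data Download}
\label{sec:main}
In this section, we bound $\Delta C(N)$ at finite $N$ and then let $N$ grow. Dependence on $N$ is mostly left implicit.

\begin{definition}[Active users \cite{TEG15}]
The set of active users for item $m$ and slot $t$ is
\[
\cB_t(m):=\bigl\{n:\E[\Int(m)C'(L_t)-C'(L_{t-1})]>0\bigr\}.
\]
\end{definition}
We write $B_t(m):=|\cB_t(m)|$ and
\begin{gather*}
b_t:=\sum_m B_t(m),\qquad A_t:=\sum_m\sum_{n\in\cB_t(m)}\Int(m),\\
d_t(m):=\sum_{n\in\cB_t(m)}\E\bigl[\Int(m)C'(L_t)-C'(L_{t-1})\bigr].
\end{gather*}
Here $b_t\le MN$ counts the active user--item pairs. The variable $A_t$ counts those that result in a request, so $\Smin A_t\le L_t$.

\subsection{Upper Bound}
\begin{lemma}
\label{lem:upper}
We have $T\Delta C(N)\le\sum_{t,m}S(m)d_t(m)$, and $0\le d_t(m)\le B_t(m)C'(\Smax N)$.
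\end{lemma}
\begin{proof}
Use the right half of \eqref{eq:tangent}, and \eqref{eq:shift} with $W_t=C'(L_t)$. Only active pairs have positive coefficients, and $x_{n,t}(m)\le S(m)$. The second claim follows from $L_t\le\Smax N$.
\end{proof}

\subsection{Lower Bound}
For $0\le x\le\Smin$, define
\[
g_t(x):=\E\bigl[A_tC'(L_t-xA_t)\bigr]-b_t\,\E\bigl[C'(L_{t-1}+xb_t)\bigr].
\]
\begin{lemma}
\label{lem:lower}
For any $x_0,\dots,x_{T-1}\in[0,\Smin]$, we have $T\Delta C(N)\ge\sum_t x_tg_t(x_t)$.
\end{lemma}
\begin{proof}
Give the portion $x_t$ to each active pair of slot $t$, and nothing to the other pairs. Then $Y_t\ge L_t-x_tA_t$ and $Y_{t-1}\le L_{t-1}+x_tb_t$. Use the left half of \eqref{eq:tangent}, then \eqref{eq:shift} with $W_t=C'(Y_t)$, then the monotonicity of $C'$.
\end{proof}

The function $g_t$ is continuous and non-increasing, with $g_t(0)=\sum_m d_t(m)\ge0$. Let $\hat x_t$ be the largest $x\in[0,\Smin]$ with $g_t(x)\ge0$. If $b_t>0$, this is the $\hat x_t$ of \cite[eq.~(9)]{TEG15}, which is defined as the minimizer of a strictly convex function with derivative $-g_t$. Policy A of \cite{TEG15} uses the portions $\tilde x_t=\hat x_t-r>0$ for an offset $r>0$. We allow any $\tilde x_t\in[0,\hat x_t]$.

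\subsection{Asymptotic Analysis}
\begin{assumption}[Scaling of the active sets \cite{TEG15}]
\label{as:scaling}
For some non-decreasing $h:\mathbb{N}\to\mathbb{N}$ tending to infinity, all the limits $\beta_t(m):=\lim_{N\to\infty}B_t(m)/h(N)$ exist and are finite.
\end{assumption}
We put $\bar\beta_t:=\sum_m\beta_t(m)$ and fix the constants
\[
\gmax:=\Smax,\qquad \gmin:=\frac{\epsilon\Smin}{2},\qquad
\eta_N:=\frac{\Smax^2}{4\gmin^2N}.
\]
From now on, $N$ is large enough that $\eta_N<1$. The next lemma is the only place where independence is used.

\begin{lemma}
\label{lem:cheb}
Let $Z_t:=\max\{L_t,\gmin N\}$. Then
\[
\E[C'(L_t)]\ge(1-\eta_N)\E[C'(Z_t)]\ge(1-\eta_N)C'(\gmin N).
\]
\end{lemma}
\begin{proof}
The load $L_t$ is a sum of $N$ uncorrelated variables with values in $[0,\Smax]$. Its variance is at most $N\Smax^2/4$ and its mean is at least $2\gmin N$. Chebyshev's inequality gives $\Pr(L_t<\gmin N)\le\eta_N$. Hence
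\[
\E[C'(Z_t)-C'(L_t)]\le\eta_NC'(\gmin N)\le\eta_N\E[C'(Z_t)].\qedhere
\]
\end{proof}

For $b_t>0$, consider the ratio of the two terms of $g_t$,
\[
\Psi_t(x):=\frac{\E[A_tC'(L_t-xA_t)]}{b_t\,\E[C'(L_{t-1}+xb_t)]}.
\]
When $\bar\beta_t>0$, let $\psi_t(x):=\liminf_{N\to\infty}\Psi_t(x)$. This is the function $\psi$ of \cite[Appendix B]{TEG15}. We call $\psi_t(x)>1$ the \emph{margin condition} at $x$.

The key step is to factor the \emph{denominator} of $\Psi_t$ out of $g_t$. Whenever $\Psi_t(x)\ge1$, Lemma \ref{lem:cheb} gives
\begin{equation}
\label{eq:key}
\begin{aligned}
g_t(x)&=\bigl(\Psi_t(x)-1\bigr)\,b_t\,\E[C'(L_{t-1}+xb_t)]\\
&\ge\bigl(\Psi_t(x)-1\bigr)(1-\eta_N)\,b_t\,C'(\gmin N).
\end{aligned}
\end{equation}

To carry a margin from $x=0$ to some $x>0$, we use the \emph{elasticity} of the marginal cost,
\[
\kappa(N):=\max\Bigl\{1,\ \max_{\Smin/2\le L\le2\Smax N}\frac{LC''(L)}{C'(L)}\Bigr\}<\infty .
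\]
Integrating $C''(L)/C'(L)\le\kappa(N)/L$ gives, for $\Smin/2\le u\le v\le2\Smax N$,
\begin{equation}
\label{eq:power}
C'(v)\le(v/u)^{\kappa(N)}C'(u).
\end{equation}
Power bounds of this kind are standard in the theory of regular variation \cite{BGT}.

\begin{lemma}
\label{lem:margin}
Let $b_t>0$ and $0<\delta\le1$. If $\Psi_t(0)\ge1+\delta$ and $\eta_N\le\delta/8$, then
\[
\Psi_t(x)\ge1+\frac\delta4\quad\text{for }0\le x\le\frac{\delta\gmin}{8M\kappa(N)} .
\]
\end{lemma}
\begin{proof}
See Appendix \ref{app:margin}.
\end{proof}

For any choice of $\tilde x_t\in[0,\hat x_t]$ at each $N$, the constants of \cite[Theorem 2]{TEG15} are, in our notation,
\begin{gather*}
\rho_t(m):=\limsup_{N\to\infty}\frac{d_t(m)}{h(N)C'(\gmax N)},\qquad
\chi_t:=\liminf_{N\to\infty}\tilde x_t,\\
\sigma_t:=\liminf_{N\to\infty}\frac{g_t(\tilde x_t)}{h(N)C'(\gmin N)}.
\end{gather*}
We allow $\sigma_t=\infty$, with the convention $0\cdot\infty=0$.

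\begin{theorem}[Scaling of the cost reduction]
\label{th:main}
Let Assumption \ref{as:scaling} hold.
\begin{enumerate}
\item For every cost $C$, we have $0\le\rho_t(m)\le\beta_t(m)$ and
\begin{align}
\limsup_{N\to\infty}\frac{\Delta C(N)}{h(N)C'(\gmax N)}
&\le\frac1T\sum_{t,m}S(m)\rho_t(m),\label{eq:limsup}\\
\liminf_{N\to\infty}\frac{\Delta C(N)}{h(N)C'(\gmin N)}
&\ge\frac1T\sum_t\chi_t\sigma_t.\label{eq:liminf}
\end{align}
\item For every cost $C$, if $\bar\beta_t>0$ and $\psi_t(x)>1$ for some $x\in(0,\Smin]$, then $x\le\hat x_t$ for large $N$. The choice $\tilde x_t=x$ gives
\[
\chi_t\sigma_t\ge x\bar\beta_t\bigl(\psi_t(x)-1\bigr)>0.
\]
\item If $\kappa$ is bounded, $\bar\beta_t>0$ and $\psi_t(0)>1$, then such an $x$ exists.
\end{enumerate}
\end{theorem}
\begin{proof}
1) Divide both claims of Lemma \ref{lem:upper} by $h(N)C'(\gmax N)$ and take upper limits. This gives \eqref{eq:limsup} and the bounds on $\rho_t(m)$. Next, divide Lemma \ref{lem:lower}, with $x_t=\tilde x_t$, by $h(N)C'(\gmin N)$ and take lower limits. All the factors $\tilde x_t$ and $g_t(\tilde x_t)$ are non-negative, so \eqref{eq:liminf} follows.

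2) For large $N$, \eqref{eq:key} applies and shows that $g_t(x)>0$. Hence $x\le\hat x_t$. Divide \eqref{eq:key} by $h(N)C'(\gmin N)$, and use $\eta_N\to0$ and $b_t/h(N)\to\bar\beta_t$.

3) Choose $\delta\in(0,1]$ with $1+\delta<\psi_t(0)$. Lemma \ref{lem:margin} gives $\psi_t(x)\ge1+\delta/4$ at $x=\delta\gmin/(8M\sup_N\kappa(N))$.
\end{proof}

Part 1 contains \cite[Theorem 2]{TEG15}, and the proof of \eqref{eq:limsup} and \eqref{eq:liminf} works for any positive $\gmax$ and $\gmin$.\footnote{In \cite[eq.~(16)]{TEG15}, $\sigma_t$ is written as $\sum_m\sigma_t(m)$, although only $\sigma_t$ is defined. If $\sigma_t(m)$ means the lower limit of the contribution of item $m$, then $\sum_m\sigma_t(m)\le\sigma_t$ whenever the sum is defined. So \eqref{eq:liminf} implies that form too.} Parts 2 and 3 replace \cite[Lemma 6]{TEG15}. The proof of that lemma asserts that $\psi_t(0)>1$ and that $\psi_t$ is continuous. It then sets $\tilde x_t$ equal to a constant $x$ with $\psi_t(x)>1$, as we do. Thus part 2 covers every case in which those two assertions hold, and part 3 supplies the continuity step.

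The same estimates give the order of growth.

\begin{corollary}
\label{cor:order}
Under Assumption \ref{as:scaling}, suppose that $\cT:=\{t:\bar\beta_t>0\}$ is non-empty, and let
\[
\psi^*:=\liminf_{N\to\infty}\max_{t\in\cT}\Psi_t(0).
\]
\begin{enumerate}
\item For every cost $C$, if $\psi^*>1$, then
\[
\Delta C(N)=\Omega\bigl(h(N)C'(\gmin N)/\kappa(N)\bigr).
\]
\item If $\kappa$ is bounded, then $\Delta C(N)=\Theta(h(N)C'(N))$ if and only if $\psi^*>1$.
\end{enumerate}
\end{corollary}
\begin{proof}
See Appendix \ref{app:order}.
\end{proof}

\begin{remark}
For a polynomial cost of degree $d>1$, the elasticity tends to $d-1$, so $\kappa$ is bounded. Hence $\Delta C(N)=\Theta(h(N)N^{d-1})$ exactly when $\psi^*>1$.
\end{remark}

\begin{remark}
For $C(L)=e^{aL}$ with $a>0$, we have $\kappa(N)=O(N)$. If $\psi^*>1$, then $\Delta C(N)$ is $\Omega(h(N)C'(\gmin N/2))$ and $O(h(N)C'(\gmax N))$, so it grows exponentially.
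\end{remark}

\section{Illustrating Examples}
\label{sec:examples}
The examples below are not needed for the proof. They show why the claims that accompany the theorem must be corrected. In each of them, $T=2$, $h(N)=N$, $b_0=0$ and $b_1=N$.

\subsection{A Margin Is Needed}
Condition (14) of \cite{TEG15} asks, for a slot with $\bar\beta_t>0$, that
\begin{equation}
\label{eq:printed}
\liminf_{N\to\infty}\frac{b_t\,\E[C'(L_t)]}{\bar\beta_t\,\E[C'(L_{t-1})]}>1 .
\end{equation}
This always holds. The existence of an active user implies $\E[C'(L_t)]>\E[C'(L_{t-1})]$, and $b_t\to\infty$.

Take one item of size $1$ and $C(L)=L^2$. Every user requests the item in both slots, except that user $1$ does so only with probability $1/2$ in slot $0$. Then $\E[C'(L_0)]=2N-1$ and $C'(L_1)=2N$. All users are active in slot $1$, none is active in slot $0$, and $g_1(0)=d_1(1)=N$. Lemma \ref{lem:upper} gives $\Delta C(N)\le N/2$, whereas $h(N)C'(\gamma N)=2\gamma N^2$. Also $\sigma_1=0$, whatever the value of $\gmin$. So \cite[Lemma 6 and Corollary 2]{TEG15} fail under \eqref{eq:printed}. In this example, $\psi_1(0)=1$.

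\subsection{A Margin at Zero Does Not Suffice for Every Cost}
Take two items, of sizes $1$ and $2$. Every user requests the first in slot $0$ and the second in slot $1$. Then $L_0=N$, $L_1=2N$ and $\Psi_1(0)=C'(2N)/C'(N)$. Every allocation has $Y_0+Y_1\ge3N$, and the portions $x_{n,1}(2)=1/2$ achieve $Y_0=Y_1=3N/2$. By convexity,
\begin{equation}
\label{eq:exact}
\begin{aligned}
2\Delta C(N)&=C(2N)+C(N)-2C(3N/2)\\
&=\int_N^{3N/2}\bigl[C'(L+N/2)-C'(L)\bigr]\,dL .
\end{aligned}
\end{equation}

Let $\theta$ be smooth and non-decreasing, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. Define $C$ by $C(0)=0$ and
\[
C'(L)=2-e^{-L}+\sum_{k\ge1}2^k\theta(L-2^k).
\]
This cost is smooth, strictly convex and increasing. We have $C'(L)=2^{k+1}-e^{-L}$ on $[2^k,2^{k+1}-1]$. Therefore $C'(L)=\Theta(L)$ and $\psi_1(0)=2$.

For $N=2^k\ge2$, the integrand in \eqref{eq:exact} is at most $1$ on $[N,3N/2-1]$, and at most $4N$ on the remaining unit interval. Thus $\Delta C(N)\le3N$ for these $N$, although $h(N)C'(\gamma N)=\Theta(N^2)$ for every $\gamma>0$.

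By Theorem \ref{th:main}, it follows that $\psi_1(x)\le1$ for all $x>0$. So $\psi_1$ is discontinuous at $0$, and part 3 of the theorem needs a hypothesis on the cost. Moreover, $C''(L)=O(L)$ gives $\kappa(N)=O(N)$. The lower bound in part 1 of Corollary \ref{cor:order} is therefore attained, up to a constant factor, along $N=2^k$.

\subsection{One Constant $\gamma$ Does Not Suffice for Every Cost}
Keep the same demand and take $C(L)=e^L$. Then $\psi_1(x)=\infty$ for $x<1/2$, so part 2 of Theorem \ref{th:main} applies. Yet \eqref{eq:exact} gives $\Delta C(N)\sim e^{2N}/2$, which is not $\Theta(Ne^{\gamma N})$ for any $\gamma$. The two constants $\gmin$ and $\gmax$ cannot in general be merged, as they are in \cite[Corollary 2]{TEG15}.

\section{Conclusion}
In this work, we have derived the asymptotic bounds of \cite{TEG15} from the tangent inequality and a shift of the slot index. Under the margin condition, positivity of the lower bound reduces to the estimate \eqref{eq:key}, whose only probabilistic input is Chebyshev's inequality. We have also shown that the printed condition does not ensure positivity. For costs of bounded elasticity, the order $h(N)C'(N)$ is attained exactly when $\psi^*>1$.

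\appendices
\section{Proof of Lemma \ref{lem:margin}}
\label{app:margin}
Write $\kappa=\kappa(N)$ and $y=Mx/\gmin$, so that $\kappa y\le\delta/8$. Since $x\le y\Smin$ and $xb_t\le y\gmin N$,
\[
L_t-xA_t\ge(1-y)L_t,\qquad L_{t-1}+xb_t\le(1+y)Z_{t-1}.
\]
On the event $A_t>0$, we have $\Smin\le L_t\le\Smax N$. Also $\Smin/2\le Z_{t-1}\le\Smax N$, because $\eta_N<1$ forces $N>1/\epsilon$. As $y\le1/8$, \eqref{eq:power} applies to both right-hand sides, and
\begin{align*}
\Psi_t(x)&\ge\frac{(1-y)^\kappa\,\E[A_tC'(L_t)]}{(1+y)^\kappa\,b_t\,\E[C'(Z_{t-1})]}\\
&\overset{(a)}{\ge}(1-2\kappa y)(1-\eta_N)\Psi_t(0)\\
&\ge\Bigl(1-\frac{3\delta}{8}\Bigr)(1+\delta)\ge1+\frac\delta4 .
\end{align*}
Inequality (a) uses Lemma \ref{lem:cheb}, the bound $\frac{1-y}{1+y}\ge1-2y$, and Bernoulli's inequality.\hfill$\square$

\section{Proof of Corollary \ref{cor:order}}
\label{app:order}
1) Fix $\delta\in(0,1]$ with $1+\delta<\psi^*$. For each large $N$, choose $t\in\cT$ with $\Psi_t(0)\ge1+\delta$. Apply Lemma \ref{lem:lower} with $x_t=\delta\gmin/(8M\kappa(N))$ and zero portions in the other slots. Lemma \ref{lem:margin} and \eqref{eq:key} give
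\[
T\Delta C(N)\ge\frac{\delta^2\gmin(1-\eta_N)}{32M\kappa(N)}\,b_t\,C'(\gmin N).
\]
Finally, $b_t=\Theta(h(N))$ for every $t\in\cT$.

2) If $\kappa$ is bounded, \eqref{eq:power} gives $C'(\gamma N)=\Theta(C'(N))$ for every $\gamma>0$. So part 1 and Lemma \ref{lem:upper} prove sufficiency.

Conversely, suppose that $\psi^*\le1$. The definition of active users gives $\Psi_t(0)>1$ whenever $b_t>0$. Hence, along a subsequence, $\Psi_t(0)\to1$ for all $t\in\cT$. For these slots,
\[
g_t(0)\le\bigl(\Psi_t(0)-1\bigr)b_tC'(\Smax N).
\]
For the other slots, $g_t(0)\le b_tC'(\Smax N)$ and $b_t=o(h(N))$. Lemma \ref{lem:upper} now yields $T\Delta C(N)\le\Smax\sum_tg_t(0)=o(h(N)C'(N))$ along the subsequence.\hfill$\square$

\end{document}
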